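\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[linesnumbered,boxed]{algorithm2e}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\def\RR{\mathbb R}
\def\QQ{\mathbb Q}
\def\cF{\mathcal F}
\def\cR{\mathcal R}
\def\eps{\varepsilon}
\def\OPT{\textsc{Opt}}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\diam}{\operatorname{diam}}

\title{Hitting Every Range in Infinite Semi-Algebraic Range Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Elbassioni showed how to hit a $(1-\delta)$-fraction of an infinite range space with $s(O(z^*))$ points in time polynomial in $\log\frac1\delta$, where $z^*$ is the fractional optimum and $s(r)$ is the size of a $\frac1r$-net. We ask whether $\delta=0$ is attainable for semi-algebraic range spaces in fixed dimension. It is when the ranges have no thin corners: in polynomial time in the bit model, we find $s(O(z^*/\alpha))$ points that hit \emph{every} $\alpha$-fat range. The ranges may be disconnected and have arbitrarily small components, and no general position is assumed. On a one-dimensional ground set all ranges qualify, with $\alpha=\frac14$. In general, $\delta=0$ is unattainable, unconditionally. We construct planar range spaces of bounded VC-dimension and description length $N$, defined by quadratic polynomials, in which every $2^{(\log N)^{1-\gamma}}$-approximate hitting set contains a point of superpolynomial algebraic degree. The same spaces show that the factor $1/\alpha$ is necessary.
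\end{abstract}

\section{Introduction}
A \emph{hitting set} for a range space $\cF=(Q,\cR)$ is a set of points of $Q$ that meets each range in $\cR$. Write $\OPT$ for the least size of such a set and $z^*\le\OPT$ for the value of the fractional relaxation. For finite spaces, the reweighting method of Clarkson \cite{C93} and Br\"onnimann and Goodrich \cite{BG95} turns $\frac1r$-nets of size $s(r)$ into hitting sets of size $s(O(\OPT))$. Even et al.\ \cite{ERS05} replaced $\OPT$ by $z^*$. In VC-dimension $d$ this gives an $O(d\log(2z^*))$-approximation.

In continuous covering problems both $Q$ and $\cR$ are infinite. For this setting, Elbassioni \cite{E17} proved that $s(O(z^*))$ points hitting a $(1-\delta)$-fraction of the ranges can be found with a number of calls to a maximization oracle that is logarithmic in $1/\delta$. His general implementation of the oracle is randomized and uses the real RAM. The journal version \cite{E23} states the size in terms of an integrality gap, and still leaves a $\delta$-fraction unhit. To our knowledge, complete solutions are known only for particular problems, such as polyhedral separation \cite{BG95}, guarding simple polygons in general position \cite{BM17}, and covering polygons by small pieces \cite{A26}.

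The difficulty is precision. \emph{Optimal} solutions can require arbitrarily complicated algebraic coordinates \cite{AAM22}. One might expect a logarithmic loss in size to remove this problem. We show that whether it does depends on the corners of the ranges.

\paragraph{Informal main theorem.} For any semi-algebraic range space in fixed dimension, one can find $s(O(z^*/\alpha))$ points that hit \emph{all} its $\alpha$-fat ranges, in time polynomial in the input length, $z^*$ and $1/\alpha$. Without fatness, no polynomial-time algorithm can even write down a hitting set within a polylogarithmic factor of the optimum.

\medskip
The algorithm has three ingredients.
\begin{itemize}
\item We show that, in \emph{any} semi-algebraic range space, a fractional solution stays feasible when its points are replaced by small spheres, provided that its points of small description are also kept. Replacing a point by nearby points is the approach of Bonnet and Miltzow \cite{BM17} for visibility. Here a range may be hit only in components much smaller than the spheres, and we handle these by a dimension argument. (For qualitative results on finite transversals of definable families, see \cite{AG21}.)
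\item We reweight the points, as in \cite{BG95} and in its continuous version \cite[Appendix A]{E17}, and store the weights implicitly, as in \cite{EH06}. Our measure also has atoms, which are discovered during the run by lattice reduction.
\item We discretize this measure so that bit lengths do not grow between iterations.
\end{itemize}
The lower bound borrows the idea of a multilinear encoding from proof checking \cite{BFL91}.

We give two applications, both with complete coverage.
\begin{itemize}
\item Guarding a semi-algebraic gallery in any fixed dimension from given curves, for instance a polyhedron from points on its edges.
\item Covering a planar region by translates, or by rotated copies, of a polygon that need not be convex. In \cite{E17}, a $(1-\delta)$-fraction is covered by translates of a convex polygon.
\end{itemize}

After the preliminaries in Section~\ref{sec:prelim}, Section~\ref{sec:main} states the results. Sections~\ref{sec:alg}--\ref{sec:impl} present the algorithm, its analysis and its implementation. Section~\ref{sec:lower} proves the lower bound, and Section~\ref{sec:app} treats the applications.

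\section{Preliminaries}\label{sec:prelim}
\subsection{Notation}
The dimensions $a,b\ge1$ are fixed, and constants and exponents in $O(\cdot)$ and $\poly(\cdot)$ may depend on them. The closed Euclidean ball is denoted by $B(q,r)$.

A semi-algebraic set has \emph{size} at most $S$ if it is defined by a quantifier-free formula of bit length at most $S$, with integer polynomials written densely. It has \emph{degree} at most $\Delta$ if it is defined by real polynomials whose degrees sum to at most $\Delta$. A real algebraic number is represented by its minimal polynomial, written densely, and an isolating interval. The \emph{size} of an algebraic point is the total length of the minimal polynomials of its coordinates.

\subsection{Problem definition and assumptions}
We seek a small hitting set under the following assumptions.
\begin{itemize}
\item[(A1)] $Q=[0,1]^a$ and $\cR=\{R_x:x\in X\}$, where $\emptyset\ne X\subseteq[0,1]^b$. The sets $X$ and $\{(x,q):x\in X,\ q\in R_x\}$ are given semi-algebraic sets of size at most $N$.
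\item[(A2)] A finite hitting set exists.
\item[(A3)] There is a polynomial-time \emph{net finder}. Given $r$, a finite weighted set $P\subseteq Q$ and the traces of $\cR$ on $P$, it returns at most $s(r)$ points of $P$ that hit every range holding at least a $\frac1r$-fraction of the weight. Here $s$ is non-decreasing and $s(r)\le\poly(N,r)$.
\end{itemize}
Restrictions on the allowed points are expressed by intersecting them with the ranges. By counting sign patterns, (A1) implies that the VC-dimension $d$ is $O(\log N)$. Sampling and checking gives a Las Vegas net finder with $s(r)=O(dr\log(2r))$ \cite{HW87,KPW92}. For constant $d$ there is a deterministic one \cite{BCM99}.

\subsection{Semi-algebraic sets}
We use the following facts, always with a bounded number of variables.
\begin{itemize}
\item[(F1)] Quantifier elimination takes polynomial time. So does cylindrical algebraic decomposition (CAD), including a formula and a sample point for each cell. Quantifier elimination increases the degree only polynomially, also for real coefficients \cite{Co75,BPR06}.
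\item[(F2)] Given integer polynomials, one can find in polynomial time a point in each realizable sign condition. The sizes of these points are polynomial in the length of the longest polynomial, whatever the number of polynomials \cite[Chapter 13]{BPR06}.
\item[(F3)] By (F1) and standard root bounds, the points of a finite set of size $S$ have size $\poly(S)$. The infimum of a non-empty subset of $[0,\infty)$ of size $S$ is $0$ or at least $2^{-\poly(S)}$.
\item[(F4)] There is a polynomial $\kappa$ such that at most one point of size at most $L$ lies within distance $2^{-\kappa(L)}$ of a given algebraic point of $Q$. If it exists, it can be found in polynomial time \cite{KLL88}.
\end{itemize}

\subsection{The fractional problem}
A measure $\mu$ on $Q$ is \emph{feasible} if $\mu(R)\ge1$ for all $R\in\cR$, and $z^*$ is the infimum of $\mu(Q)$ over feasible measures. Take an $\epsilon$-approximation \cite{VC71} of a nearly optimal measure, with $\epsilon=\frac1{3z^*}$, and rescale it. This gives a feasible measure $\mu$ with finite support $P$ such that
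\begin{equation}\label{eq:mu}
\mu(P)\le2z^*,\qquad |P|\le\poly(N,z^*).
\end{equation}
Nothing is assumed about the coordinates of the points of $P$.

\subsection{Fat sets}
The \emph{density} of a set $R$ in a ball is the fraction of the ball's volume that lies in $R$. We call $R$ \emph{$(\alpha,\ell)$-fat} if for each $q\in\RR^a$ the following holds for all but at most $\ell$ integers $j$:
\begin{center}
if the sphere $\partial B(q,2^{-j})$ meets $R$, then $R$ has density at least $\alpha$ in $B(q,2^{-j})$.
\end{center}
A union of $(\alpha,\ell_i)$-fat sets is $(\alpha,\sum_i\ell_i)$-fat. A range is \emph{$\alpha$-fat} if it is $(\alpha,N)$-fat. Since $N$ is only an upper bound, any polynomial number of exceptions can be accommodated.

\begin{lemma}\label{l:fat}
Let $K$ be bounded, and suppose that it has density at least $\beta$ in $B(y,r)$ whenever $y\in\overline K$ and $0<r\le2^{-\ell}\diam K$. Then $K$ is $(2^{-a}\beta,\ell+1)$-fat.
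\end{lemma}
\begin{proof}
Let $y\in\overline K$ be nearest to $q$, and let $r$ be a power of two such that $\partial B(q,r)$ meets $K$. Then $r\ge|q-y|$, and with at most one exception $r\ge2|q-y|$. In that case $B(y,r/2)\subseteq B(q,r)$ and $r/2\le\diam K$. With at most $\ell$ further exceptions, $r/2\le2^{-\ell}\diam K$.
\end{proof}
By homothety, a convex body satisfies the hypothesis with $\ell=0$ and $\beta=\vol K/\vol B(0,\diam K)$. A single point satisfies it vacuously. Thus unions of points and fat convex bodies of \emph{arbitrary sizes} are fat. In particular, any $\ell$ points and intervals in $[0,1]$ form a $(\frac14,\ell)$-fat set.

\section{Main results}\label{sec:main}
\begin{theorem}[Main Theorem]\label{t:main}
Let $\cF$ satisfy (A1)--(A3), and let $\alpha,\delta\in(0,1)$. The following can be computed in the bit model, deterministically if the net finder is deterministic:
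\begin{itemize}
\item[(i)] at most $s(144z^*/\alpha)$ points that hit \emph{every} $\alpha$-fat range, in time $\poly(N,z^*,\frac1\alpha)$;
\item[(ii)] at most $s(48z^*)$ points that hit $R_x$ for all $x\in X$ outside a set of volume at most $\delta\vol X$, in time $\poly(N,z^*,\log\frac1\delta)$.
\end{itemize}
\end{theorem}
Part (i) is the new guarantee. Part (ii) is the guarantee of \cite{E17} up to a constant, obtained by its method but without oracles or real arithmetic. It takes care of the ranges that are not fat.

\begin{corollary}\label{c:main}
Let $\cF$ satisfy (A1) and (A2), have VC-dimension $d$, and have only $\alpha$-fat ranges. Then a hitting set of size $O(\frac{dz^*}\alpha\log\frac{2z^*}\alpha)$ can be found in expected time $\poly(N,z^*,\frac1\alpha)$, and deterministically if $d$ is constant. For $a=1$ the fatness condition holds automatically, with $\alpha=\frac14$.
\end{corollary}

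One would like to drop the fatness condition for every $a$. This is impossible already for $a=2$.

\begin{theorem}\label{t:lower}
For every $\gamma>0$ there are constants $b$ and $c_0>0$, and range spaces satisfying (A1) and (A2) with $a=2$ and arbitrarily large $N$, such that for some $G\ge2^{(\log N)^{1-\gamma}}$:
\begin{itemize}
\item[(i)] all defining polynomials have degree at most $2$, every range is an $\Omega(1/G)$-fat union of $O(1)$ triangles, and $\OPT\le N$;
\item[(ii)] every hitting set with fewer than $c_0G\cdot\OPT$ points has a coordinate that is algebraic of degree $N^{\omega(1)}$.
\end{itemize}
For any fixed $\Delta$ and large $N$, this coordinate cannot be obtained from rational numbers by arithmetic operations and roots of polynomials of degree at most $\Delta$.
\end{theorem}
These spaces have bounded VC-dimension, so $O(z^*\log(2z^*))$ points hitting a $(1-\delta)$-fraction can be found for every $\delta>0$. For $\delta=0$, a polylogarithmic ratio needs superpolynomial output length in the bit model. On a real RAM with rational constants and roots of bounded degree, it is unattainable in any amount of time. The ratio $\Omega(1/\alpha)$ is also forced, so the dependence on $\alpha$ in Corollary~\ref{c:main} is optimal up to the logarithmic factor of the net.

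\section{The algorithm}\label{sec:alg}
We describe the algorithm for Theorem~\ref{t:main}(i). It tries $Z=1,2,4,\dots$, and we will show that it succeeds once $Z\ge18z^*/\alpha$. Let $K=\poly(N,Z)$ be the bound on $|P|$ in \eqref{eq:mu}, with $Z$ in place of $z^*$.

\paragraph{Pieces.} A CAD with the $x$-coordinates first splits $\{(x,q):q\in R_x\}$ into $m\le\poly(N)$ cells $C^1,\dots,C^m$. Their fibers $C^l_x$ are the \emph{pieces} of $R_x$. Each piece is connected or empty. Let $d_l(x)=\diam C^l_x$, with value $0$ for an empty piece.

\paragraph{Scales.} Let $\pi=\poly(N)$ be as in Lemma~\ref{l:gap}. Put $u_1=\pi$, and for $i=1,\dots,2b$ put
\[
J_i=\{u_i+1,\dots,u_i+2N\},\quad L_i=\poly(N,K,u_i),\quad v_i=\max\{u_i,L_i,\kappa(L_i)\},\quad u_{i+1}=\pi v_i .
\]
The polynomial defining $L_i$ is fixed in the proof of Lemma~\ref{l:sphere}. All these numbers are $\poly(N,Z)$.

\paragraph{Atoms.} Let $F(x)$ be the set of points that, for some $i$, have size at most $L_i$ and lie in a piece of $R_x$ of diameter less than $2^{-v_i}$. By (F4), $|F(x)|\le2bm$, and $F(x)$ can be computed in polynomial time for algebraic $x$.

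\paragraph{Ranges to be hit.} In Section~\ref{sec:impl} we compute a semi-algebraic set $X^\circ\subseteq X$ that contains the parameters of all $\alpha$-fat ranges and has the following property.
\begin{itemize}
\item[($*$)] For $x\in X^\circ$ and $q\in\RR^a$, there are at most $N$ indices $j\in\bigcup_iJ_i$ such that $\partial B(q,2^{-j})$ meets $R_x$ and $R_x$ has density less than $\alpha/2$ in $B(q,2^{-j})$.
\end{itemize}
If all ranges are $\alpha$-fat, then $X^\circ=X$.

\paragraph{Weights.} Suppose that $x_1,\dots,x_t$ have been selected. Let $n_t(q)$ count the indices $t'\le t$ with $q\in R_{x_{t'}}$, and let $n'_t(q)$ count those with $q\in F(x_{t'})$. The measure $w_t$ on $Q$ has density $2^{n_t(q)}$, together with an atom of mass $2^{n'_t(p)}-1$ at each point $p$.

\medskip
\begin{algorithm}[H]
\KwData{A range space satisfying (A1)--(A3), a fatness parameter $\alpha$, and a guess $Z$.}
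\KwResult{At most $s(4Z)$ points hitting all $\alpha$-fat ranges, or failure.}
\For{$t=0,1,\dots,t_{\max}$, with $t_{\max}$ as in Lemma~\ref{l:iter},}{
find a set $H$ of at most $s(4Z)$ points hitting every range $R$ with $w_t(R)\ge w_t(Q)/(2Z)$\;
\lIf{$H$ hits $R_x$ for all $x\in X^\circ$}{\Return $H$}
select $x_{t+1}\in X^\circ$ with $R_{x_{t+1}}\cap H=\emptyset$, and compute $F(x_{t+1})$\;
}
\Return failure\;
\caption{Reweighting with atoms}\label{alg}
\end{algorithm}

\section{Analysis}\label{sec:analysis}
We first show that very small pieces help only through points of small size. Next we turn $\mu$ into a solution made of a bounded density and of atoms that the algorithm can discover. The number of iterations then follows from a potential argument.

\subsection{Small pieces}
The pieces of a single range cannot occupy many widely separated scales.

\begin{lemma}\label{l:gap}
There is $\pi=\poly(N)$ such that no range has pieces with positive diameters $y_0,\dots,y_b$ satisfying $y_0\le2^{-\pi}$ and $y_i\le y_{i-1}^\pi$ for $i=1,\dots,b$.
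\end{lemma}
\begin{proof}
Fix $l_0,\dots,l_b$. The image of $X$ under $(d_{l_0},\dots,d_{l_b})$ has size $\poly(N)$ and has empty interior in $\RR^{b+1}$. So the product $g$ of the non-zero polynomials in its description vanishes on it. Choose $\Delta=\poly(N)$ such that $\deg g\le\Delta$ and the absolute values of the coefficients sum to at most $2^\Delta$. Put $\pi=\Delta+1$.

Let $y^e$ be the lexicographically least monomial of $g$, comparing the last exponent first. Consider another monomial, and let $i$ be the last position where its exponent differs. At a point as in the statement, its ratio to $y^e$ is at most $y_0$ if $i=0$, and at most $y_iy_{i-1}^{-\Delta}\le y_0$ otherwise. The coefficients are integers and $2^\Delta y_0<1$. Hence $g(y)\ne0$, a contradiction.
\end{proof}

For $T\subseteq\{1,\dots,m\}$, write $T_x=\bigcup_{l\in T}C^l_x$ and $h_T(x)=\max_{l\in T}d_l(x)$, with $h_\emptyset=0$.

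\begin{lemma}\label{l:small}
There is $L=\poly(N,K,S)$ with the following property. Let $Y\subseteq X$ have size at most $S$, let $P\subseteq Q$ have at most $K$ points, and let $x\in Y$ and $T$ satisfy $h_T(x)<2^{-L}$. Then there is $x'\in Y$ such that every point of $P\cap T_{x'}$ has size at most $L$ and lies in $T_x$.
\end{lemma}
\begin{proof}
We may assume $T\ne\emptyset$. Let $f_l(x')\in Q$ be the coordinatewise infimum of $C^l_{x'}$, or $0$ if this piece is empty, and let $f=(f_l)_{l\in T}$. Starting with $E_0=\emptyset$, define for $i=0,\dots,b+1$
\begin{align*}
Y_i&=\{x'\in Y:\ T_{x'}\cap(E_i\setminus T_x)=\emptyset\},\\
\Lambda_i&=\{\textstyle\lim_k f(x_k):\ x_k\in Y_i,\ h_T(x_k)\to0\},\\
E_{i+1}&=E_i\cup\{p\in P:\ \dim\{y\in\Lambda_i:y_l=p\}=\dim\Lambda_i\ge0\text{ for some }l\in T\}.
\end{align*}
Every $Y_i$ contains $x$. The sets $\Lambda_i$ are semi-algebraic and decreasing. They lie in the closure of $f(Y)$, so their dimension is at most $b$.

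We claim that $Y_i$ and the points of $E_i$ have size $\poly(N,K,S)$, uniformly in $x$ and $T$. A bound for the points of $E_i$ gives one for $Y_i$, because $x$ only selects a subset of $E_i$. Now let $p\in E_{i+1}\setminus E_i$, with witness $l$, and let $j=\dim\Lambda_i$. Some projection $\rho$ onto $j$ real coordinates maps $\{y\in\Lambda_i:y_l=p\}$ onto a set with non-empty interior in $\RR^j$. Put
\[
W=\{(y_l,\rho(y)):y\in\Lambda_i\}\subseteq\RR^a\times\RR^j .
\]
Since $f$ is bounded, $W$ is the set of limits of $(f_l(x_k),\rho(f(x_k)))$ with $x_k\in Y_i$ and $h_T(x_k)\to0$. This description uses a bounded number of variables, so $W$ has polynomial size by (F1). As $\dim W\le j$, only finitely many points of $\RR^a$ have a fiber in $W$ with non-empty interior. They form a set of polynomial size that contains $p$, and (F3) bounds the size of $p$. There are only $b+2$ steps, so the claim follows.

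Choose $L$ to exceed the sizes of these points, and so that by (F3) each $\inf h_T(Y_i)$ is $0$ or at least $2^{-L}$. Since $x\in Y_i$, these infima are $0$. Hence every $\Lambda_i$ is non-empty, and there is $i\le b$ with $\dim\Lambda_{i+1}=\dim\Lambda_i$.

Suppose that $T_{x'}$ meets $P\setminus E_{i+1}$ for every $x'\in Y_{i+1}$. Passing to subsequences, we see that each $y\in\Lambda_{i+1}$ has $y_l=p$ for some $l\in T$ and $p\in P\setminus E_{i+1}$. By the definition of $E_{i+1}$, this covers $\Lambda_{i+1}$ by finitely many sets of dimension less than $\dim\Lambda_i$, a contradiction. So some $x'\in Y_{i+1}$ has $P\cap T_{x'}\subseteq E_{i+1}$. By the definition of $Y_{i+1}$, these points lie in $T_x$.
\end{proof}

\subsection{Spreading the fractional solution}
Assume $Z\ge18z^*/\alpha$, and let $\mu$ and $P$ be as in \eqref{eq:mu}. Let $P_i(x)$ be the set of $p\in P$ such that $\partial B(p,2^{-j})$ meets $R_x$ for \emph{all} $j\in J_i$. The next lemma does not use fatness.

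\begin{lemma}\label{l:sphere}
For every $x\in X$, at least $b$ of the $2b$ indices $i$ satisfy $\mu(P_i(x))+\mu(F(x))\ge1$.
\end{lemma}
\begin{proof}
By Lemma~\ref{l:gap}, at most $b$ of the intervals $[2^{-v_i},2^{-u_i}]$ contain the diameter of a piece of $R_x$. Fix an $i$ whose interval contains none, and put $T=\{l:d_l(x)<2^{-v_i}\}$. The pieces with $l\notin T$ have diameter greater than $2^{-u_i}$.

Enclose each $p\in P$ in a ball $B_p$ of radius $\eta=2^{-u_i-2N-1}$ whose center is rational with $O(u_i+N)$ bits. Call $p$ \emph{near} if $B_p$ meets $C^l_x$ for some $l\notin T$. Such a piece is connected, has a point within distance $2\eta$ of $p$, and has a point at distance more than $2^{-u_i-1}$ from $p$. Hence every near point belongs to $P_i(x)$. Let
\[
Y=\{x'\in X:\ C^l_{x'}\cap B_p=\emptyset\text{ whenever $l\notin T$ and $p$ is not near}\}.
\]
This set contains $x$ and has size $\poly(N,K,u_i)$. We take $L_i$ to be the bound of Lemma~\ref{l:small} for this size. Since $h_T(x)<2^{-v_i}\le2^{-L_i}$, that lemma supplies a parameter $x'\in Y$.

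Let $p\in P\cap R_{x'}$. If $p\in T_{x'}$, then $p$ has size at most $L_i$ and lies in $T_x$, so $p\in F(x)$. Otherwise $p$ is near, by the definition of $Y$. The lemma now follows from $\mu(R_{x'})\ge1$.
\end{proof}

Define a measure $\nu$ as follows. Divide each mass $\mu(p)$ equally among the $4bN$ pairs $(i,j)$ with $j\in J_i$, spread each share uniformly over $B(p,2^{-j})$, and restrict the result to $Q$. The density of $\nu$ is at most $\mu(P)2^U$, where $U=\poly(N,Z)$.

Let $x\in X^\circ$ and $p\in P_i(x)$. By ($*$), the range $R_x$ has density at least $\alpha/2$ in $B(p,2^{-j})$ for at least $N$ indices $j\in J_i$. So Lemma~\ref{l:sphere} gives $\nu(R_x)\ge\frac{bN}{4bN}\cdot\frac\alpha2\,(1-\mu(F(x)))$, that is,
\begin{equation}\label{eq:feas}
\tfrac8\alpha\,\nu(R_x)+\mu(F(x))\ge1\qquad\text{for all }x\in X^\circ .
\end{equation}

\subsection{Bounding the number of iterations}
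The potential argument follows \cite{BG95} and \cite[Appendix A]{E17}.

\begin{lemma}\label{l:iter}
If $Z\ge18z^*/\alpha$, then at most $t_{\max}=O(Z(U+\log(mZ)))$ parameters are selected, and Algorithm~\ref{alg} succeeds.
\end{lemma}
\begin{proof}
Let $\Phi(t)=w_t(Q)$, so that $\Phi(0)=1$. The range $R_{x_{t+1}}$ misses $H$ and contains $F(x_{t+1})$. Therefore
\[
\Phi(t+1)\le\Phi(t)+w_t(R_{x_{t+1}})+|F(x_{t+1})|\le\bigl(1+\tfrac1{2Z}\bigr)\Phi(t)+2bm,
\]
and $\Phi(t)\le(1+2bmt)e^{t/(2Z)}$.

Summing \eqref{eq:feas} over the selected parameters gives $\frac8\alpha\int n_t\,d\nu+\int n'_t\,d\mu\ge t$. The measures $\frac8\alpha\nu$ and $\mu$ have combined mass between $1$ and $\frac9\alpha\mu(P)\le Z$. By Jensen's inequality, and since $2^{n'_t(p)}\le\Phi(t)$ for every $p$,
\[
2^{t/Z}\le\frac8\alpha\int2^{n_t}d\nu+\int2^{n'_t}d\mu\le Z2^U\Phi(t).
\]
As $\ln2>\frac12$, the two estimates imply the stated bound on $t$.
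\end{proof}

\section{Implementation in the bit model}\label{sec:impl}
We need to replace volume by a finite measure. It is essential that the bit length of its points does not depend on the set being discretized.

\begin{lemma}\label{l:disc}
Let $C\subseteq[0,1]^a$ have size $S$, and let $\Delta\ge1$ and $\eps,\beta\in(0,1)$. In time $\poly(S,\Delta,\frac1\eps,\log\frac1\beta)$ one can compute a finitely supported measure $\sigma$ with rational weights such that
\[
|\sigma(R)-\vol(C\cap R)|\le\eps\vol C+\beta
\]
for every semi-algebraic set $R$ of degree at most $\Delta$. Its points have dyadic coordinates of $O(\log\frac{2\Delta}\beta)$ bits.
\end{lemma}
\begin{proof}
We first allow algebraic points of polynomial size, and use induction on $a$. The case $a=0$ is trivial. Put $\eps'=\eps/3$. Up to a null set, a CAD splits $C$ into bands $\{(y,t):y\in C',\ f(y)<t<g(y)\}$. Discard the part of each band where $g-f<\beta'$. Subdivide the rest into $O(\frac1\eps\log\frac1{\beta'})$ bands, on each of which $\lambda\le g-f\le(1+\eps')\lambda$ for a rational $\lambda$.

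Consider one such band, with base $C'$. Cut the fiber over $y$ into $k=\lceil\Delta/\eps'\rceil$ equal intervals, with midpoints $\psi_1(y),\dots,\psi_k(y)$. Membership in $R$ is constant in the interiors of all but $\Delta$ of these intervals. So the length of $R$ in the fiber differs from $\frac\lambda k|\{i:\psi_i(y)\in R\}|$ by at most $2\eps'(g-f)$. By (F1), the sets $\psi_i^{-1}(R)$ have polynomial degree. Discretize $C'$ for this degree with errors $\eps',\beta'$, and take $\lambda/k$ times the sum of the images of the resulting measure under the maps $\psi_i$. The error is at most $3\eps'$ times the volume of the band, plus $\beta'$. A choice with $\log\frac1{\beta'}=O(\log\frac{2S}{\eps\beta})$ makes the additive errors and the discarded volume sum to at most $\beta$.

Now round every point to a dyadic point of the cube within distance $h$. A point that enters or leaves $R$ lies in the $h$-neighborhood of the zero set of a non-zero polynomial of degree at most $\Delta$. This neighborhood has degree $\poly(\Delta)$, and its volume in the cube is at most $h\poly(\Delta)$ \cite{W93}. It therefore suffices to run the first step for this larger degree, with errors $\eps/2$ and $\beta/3$, and to take $h=\beta/\poly(\Delta)$.
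\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}(i)]
\emph{The set $X^\circ$.} Applied to a ball, Lemma~\ref{l:disc} gives one weighted set of $\poly(N,\frac1\alpha)$ rational points whose translated and scaled copies estimate the density of any range in any ball to within $\alpha/4$. Define $X^\circ$ by the condition in ($*$), with ``estimated density less than $3\alpha/4$'' in place of ``density less than $\alpha/2$''. This set contains the parameters of all $\alpha$-fat ranges and satisfies ($*$). The condition on $(x,q)$ is determined by membership in polynomially many sets of polynomial size. Hence (F1) computes $X^\circ$ in polynomial time.

\emph{The set $H$.} Apply Lemma~\ref{l:disc} to each level set $\{n_t=j\}$, with $\Delta=N$, $\eps=\frac1{16Z}$ and $\beta=2^{-t_{\max}-1}\eps$. Add the resulting measures with multipliers $2^j$, and add the atoms of $w_t$. The sum $\sigma$ differs from $w_t$ by at most $\Phi(t)/(8Z)$, on $Q$ and on every range. So $w_t(R)\ge\Phi(t)/(2Z)$ implies $\sigma(R)\ge\sigma(Q)/(4Z)$. Compute the traces of $\cR$ on the support of $\sigma$ by (F1), and call the net finder with $r=4Z$.

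\emph{Bit lengths.} Each point of $H$ is either an atom, of size at most $\max_iL_i$, or is dyadic with $O(t_{\max}+\log(NZ))$ bits. Also $|H|\le s(4Z)$. Thus the set of unhit parameters in $X^\circ$, and its sample point $x_{t+1}$, have a polynomial size bound that is independent of the sizes of $x_1,\dots,x_t$. Every iteration therefore takes polynomial time. By Lemma~\ref{l:iter}, the doubling stops with $Z\le36z^*/\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}(ii)]
We may assume that $X$ has interior, so that $\vol X\ge2^{-\poly(N)}$. As in \cite{E17}, we weight the ranges. Put $T=\lceil\log_2\frac1\delta\rceil$, guess $Z$ by doubling, and select $24ZT$ points one at a time. A parameter whose range has been hit $j$ times gets density $2^{-j}$. Let $W$ be the current total weight.

Lemma~\ref{l:disc}, applied to the level sets in $[0,1]^b$, gives a finite measure $\sigma$ with error at most $W/(8Z)$ on the whole cube and on each set $\{x:q\in R_x\}$. Its points have $\poly(N,Z,T)$ bits. By (F2), we can find a point $q$ that maximizes $\sigma\{x:q\in R_x\}$, with a size bound independent of the earlier points. If this maximum is less than a $\frac1{3Z}$-fraction of the mass of $\sigma$, we restart with $2Z$. This does not happen for $Z\ge z^*$, since averaging over $\mu$ gives a point of true weight at least $W/(2Z)$.

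Otherwise $q$ has true weight at least $W/(6Z)$, and selecting it multiplies $W$ by at most $1-\frac1{12Z}$. At the end, the parameters hit fewer than $T$ times have volume at most $2^Te^{-2T}\vol X\le\delta\vol X$. A $\frac1{24Z}$-net of the selected multiset hits all other ranges, and $Z\le2z^*$.
\end{proof}

\section{Fatness cannot be dropped}\label{sec:lower}
We now prove Theorem~\ref{t:lower}; notation in this section is local. We build a small hitting set of complicated points, and a much larger family of ranges that are pairwise disjoint outside those points.

Fix $D\ge4$ with $\frac2{D-1}<\gamma$. Constants may depend on $D$. For a large prime $n$, put
\[
m=n^D,\qquad M=2^{n^{D-3}},\qquad\eps=M^{-10D},\qquad\nu=D(n^2+n),\qquad G=\lfloor M/\nu\rfloor .
\]

\subsection{A number of high degree}
Identify $s\in\{0,\dots,m-1\}$ with its $D$ digits in base $n$. Write $|s|$ for the digit sum and $\oplus$ for digitwise addition modulo $n$. Define
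\[
u_0=\theta,\qquad u_{s+1}=\eps^{1+|s|}u_s^2\quad(0\le s<m).
\]
Then $u_m=\eps^E\theta^{2^m}$ for a positive integer $E$. The polynomial $f(y)=5\eps^Ey^{2^m}-y+\eps/3$ changes sign on $(0,\eps)$, and we let $\theta$ be a root in this interval. Thus $u_0=5u_m+\eps/3$.

\begin{lemma}\label{l:galois}
Every irrational element of $\QQ(\theta)$ has degree $2^m$. None of them can be obtained from $\QQ$ by arithmetic operations and roots of polynomials of degree at most $n$.
\end{lemma}
\begin{proof}
Note that $\eps$ is a power of two. The $3$-adic Newton polygon of $f$ is one segment of slope $1/2^m$, so $f$ is irreducible. The $5$-adic polygon has a horizontal segment of length one, followed by a segment of slope $1/(2^m-1)$. So over $\QQ_5$, the polynomial $f$ is a linear factor times an irreducible one. Its Galois group is therefore $2$-transitive, hence primitive, and no field lies strictly between $\QQ$ and $\QQ(\theta)$. This proves the first claim.

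The order of the group is divisible by $2^m-1$, and so by $2^n-1$, whose prime factors exceed $n$. The numbers obtainable as stated lie in Galois extensions whose degrees have no prime factor above $n$.
\end{proof}

\subsection{A contracting encoding}
For $0\le i,r,k<m$, put
\[
V_{i,r,k}=\eps^{1+|r|}\,u_i\,u_{k\oplus r}.
\]
With $e_d$ denoting the $d$-th unit digit vector, we have
\begin{gather}
V_{i,r,k}=\eps V_{i,\,r-e_d,\,k\oplus e_d}\quad(r_d>0),\qquad V_{i,0,k}=\eps u_iu_k,\label{eq:V}\\
u_s=V_{s-1,s-1,0}\quad(s>0),\qquad u_0=5V_{m-1,m-1,0}+\eps/3.\label{eq:u}
\end{gather}
We regard $V$ as a multilinear form in $2D$ vectors. The first $D$ are indexed by the digit pairs $(i_d,r_d)$, and the other $D$ by the digits $k_d$. A \emph{probe} is an argument $A=(A_1,\dots,A_{2D})$ whose $\nu$ entries are integers in $[0,M^2)$. It is \emph{small} if its entries are less than $M$. There are $L=M^{2\nu}$ probes, and each satisfies $|V(A)|\le\eps n^{3D}M^{4D}\le1$.

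\begin{lemma}\label{l:contract}
There is a constant $c$ with the following property. For each probe $A$ there are small probes $B^1,\dots,B^c$ with $V(B^1)=\eps\theta^2$, and a polynomial $g_A$ of degree at most two with rational coefficients of $O(\log M)$ bits, such that
\[
V(A)=g_A(V(B^1),\dots,V(B^c)),\qquad |g_A(y)-g_A(y')|\le4^{-2D}\|y-y'\|_\infty\ \text{ on }[-1,1]^c .
\]
\end{lemma}
\begin{proof}
Write the entries of $A$ with two digits in base $M$. By multilinearity, $V(A)$ is a combination of $2^{2D}$ values $V(B)$ at small probes, with coefficients at most $M^{2D}$.

Split the sum defining $V(B)$ into $D+1$ parts: one for each position $d$ of the lowest non-zero digit of $r$, and one for $r=0$. Each part ranges over a product of index sets, one for each of the $2D$ vectors. In part $d$, the substitution in \eqref{eq:V} acts separately and injectively on these index sets. So this part equals $\eps V(B')$, where the small probe $B'$ arises from $B$ by moving entries and setting others to zero.

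The part with $r=0$ is $\eps$ times a product of two sums of the form $\sum_su_s\prod_d\beta_d(s_d)$, with integers $0\le\beta_d(\cdot)<M$. Split each of them in the same way, by the lowest non-zero digit of $s$. On each part, the map $s\mapsto s-1\bmod m$ acts separately and injectively on the digits. By \eqref{eq:u}, each sum is thus a combination of $D+1$ values of $V$ at small probes, with coefficients $1$ or $5$, plus a rational constant between $0$ and $\eps M^D/3\le1$. (The last $D$ vectors of these probes are unit vectors at $0$.)

Altogether, $V(A)$ is a polynomial of degree at most two in $O(1)$ values at small probes. Its coefficients are $O(\eps M^{2D})$, which gives the Lipschitz bound for large $n$. Finally, include as $B^1$ the probe that reads $V_{0,0,0}=\eps\theta^2$.
\end{proof}
We fix one such choice for each probe $A$.

\subsection{The range space}
A \emph{gadget} is a triple $e=(A,A',t)$, where $A,A'$ are probes and $t\in\{1,\dots,G\}$. Let $B^1,\dots,B^c$ be the small probes of $A$, and let $B^{c+1},\dots,B^{2c}$ be those of $A'$. The \emph{target} $A^j$ of $B^j$ is the \emph{other} probe: $A^j=A'$ for $j\le c$, and $A^j=A$ for $j>c$. We walk from $B^j$ to its target through the probes
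\[
W^{j,l}=(A^j_1,\dots,A^j_l,B^j_{l+1},\dots,B^j_{2D}),\qquad0\le l\le2D .
\]
Each gadget has its own parameter cube $[-1,1]^b$, where $b=4cD$, with coordinates $x_{j,l}$ for $1\le j\le2c$ and $0\le l<2D$. We abbreviate
\[
x_{j,2D}=\begin{cases}g_{A'}(x_{c+1,0},\dots,x_{2c,0})&\text{if }j\le c,\\ g_A(x_{1,0},\dots,x_{c,0})&\text{if }j>c.\end{cases}
\]
The \emph{critical parameter} $x^e$ is given by $x^e_{j,l}=V(W^{j,l})$. By Lemma~\ref{l:contract}, this equation also holds for $l=2D$.

For $1\le l\le2D$, the \emph{label} $\lambda(e,j,l)$ consists of $j$, $l$, and the pair $(A,A')$ in which the vector $A^j_l$ is replaced by $A^j_l+tB^j_l$. It does not record $t$. The probe that determines $B^j$ is left unchanged. Consequently:
\begin{itemize}
\item[(P1)] the label and $t$ together determine $e$;
\item[(P2)] the label alone determines $x^e_{j,l-1}$ and
\[
x^e_{j,l}+tx^e_{j,l-1}=V(A^j_1,\dots,A^j_{l-1},\,A^j_l+tB^j_l,\,B^j_{l+1},\dots,B^j_{2D}).
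\]
\end{itemize}
For $\lambda=\lambda(e,j,l)$, define
\[
\phi_{e,j,l}(x)=\bigl(x_{j,l-1},\ x_{j,l}+tx_{j,l-1}+\chi_\lambda\eps x_{1,0}\bigr),\qquad p_\lambda=\phi_{e,j,l}(x^e).
\]
Here $\chi_\lambda\in\{0,1\}$ is chosen so that the second coordinate of $p_\lambda$ is irrational. This is possible because $x^e_{1,0}=\eps\theta^2$ is irrational. By (P2), the point $p_\lambda\in\QQ(\theta)^2$ depends only on $\lambda$.

Take one copy of the plane for each label, and regard $p_\lambda$ as a point of copy $\lambda$. Let
\[
K_t=\{(\xi,\zeta):\ |\xi|\le2,\ |\zeta-t\xi|\le|\xi|/3\}.
\]
This is a union of two triangles, and distinct sets $K_t$ meet only at the origin. The range $R_{e,x}$ is the union, over all $j$ and $l$, of the sets $\phi_{e,j,l}(x)+K_t$, each placed in copy $\lambda(e,j,l)$.

\begin{lemma}\label{l:yes}
The points $p_\lambda$ form a hitting set, and there are at most $3bL^2$ of them.
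\end{lemma}
\begin{proof}
The entries of a modified vector are less than $M^2+GM$. So there are at most $bL^2(1+G/M)^\nu\le3bL^2$ labels.

Fix $e$ and $x$, and put $y_{j,l}=x^e_{j,l}-x_{j,l}$ for $0\le l\le2D$. Choose $j$ to maximize $h=|y_{j,0}|$. By Lemma~\ref{l:contract}, $|y_{j,2D}|\le4^{-2D}h$. Hence there is a first $l\ge1$ with $|y_{j,l}|\le|y_{j,l-1}|/4$, and it satisfies $|y_{j,l-1}|\ge4^{-2D}h$. Let $(\xi,\zeta)=p_{\lambda(e,j,l)}-\phi_{e,j,l}(x)$. Then $\xi=y_{j,l-1}\in[-2,2]$, and
\[
|\zeta-t\xi|\le|y_{j,l}|+\eps h\le\bigl(\tfrac14+4^{2D}\eps\bigr)|\xi|\le|\xi|/3 .
\]
So $p_{\lambda(e,j,l)}\in R_{e,x}$.
\end{proof}

\begin{lemma}\label{l:no}
A hitting set that contains no $p_\lambda$ has at least $GL^2$ points.
\end{lemma}
\begin{proof}
Consider the $GL^2$ ranges $R_{e,x^e}$. If a point $q\ne p_\lambda$ of copy $\lambda$ lies in such a range, then $\lambda$ is a label of $e$ and $q-p_\lambda\in K_t\setminus\{0\}$. This determines $t$, and then $e$ by (P1). So each point hits at most one of these ranges.
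\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:lower}]
Divide the second coordinate in each copy by $G$. All triangles now lie in $[-4,4]^2$ and have area $\Theta(1/G)$, so the ranges are $\Omega(1/G)$-fat by Lemma~\ref{l:fat}. Using rational translations and uniform scalings, place these squares disjointly in $[0,1]^2$ and the parameter cubes disjointly in $[0,1]^b$.

Each gadget is described by $O(1)$ polynomials of degree at most two, with coefficients of $O(\log L)$ bits. Hence we may take $N=\Theta(GL^2\log L)$, so that $\log N=\Theta(n^{D-1})$. Then $\log G=\Theta(n^{D-3})$ exceeds $(\log N)^{1-\gamma}$ for large $n$, and $2^m=2^{n^D}=N^{\omega(1)}$. By Lemma~\ref{l:yes}, $\OPT\le3bL^2\le N$. By Lemma~\ref{l:no}, a hitting set with fewer than $\frac G{3b}\OPT$ points contains the image of some $p_\lambda$. Its second coordinate is an irrational element of $\QQ(\theta)$, and Lemma~\ref{l:galois} applies.
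\end{proof}

\begin{remark}
The ranges above are compact and vary continuously, so the parameters missed by a finite set form a relatively open subset of $X$. Theorem~\ref{t:lower} therefore also applies to sets that hit almost every range. It makes no claim about succinct encodings of the points, or about approximating the number $\OPT$.
\end{remark}

\section{Applications}\label{sec:app}
\subsection{Guarding from curves}
Let $H$ be a bounded semi-algebraic gallery in fixed dimension. Let $X\subseteq H$ be a semi-algebraic set to be guarded, and let $\Gamma\subseteq H$ be a one-dimensional semi-algebraic set of allowed guard positions. Two points see each other if the segment between them lies in $H$. Any other relation of polynomial size may be used instead, such as visibility of limited range.

\begin{corollary}
Suppose that finitely many points of $\Gamma$ guard $X$. Then $O(dz^*\log(2z^*))$ points of $\Gamma$ that guard all of $X$ can be found in expected time $\poly(N,z^*)$. Here $N$ is the input length and $d=O(\log N)$ is the VC-dimension.
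\end{corollary}
\begin{proof}
A CAD splits $\Gamma$ into points and arcs, each of which projects injectively to a coordinate axis. Placing these projections side by side identifies $\Gamma$ with a subset of $[0,1]$. By (F1), the visibility relation has polynomial size. Apply Corollary~\ref{c:main} with $a=1$.
\end{proof}
When guards may stand anywhere, visibility regions can have arbitrarily thin corners. So Corollary~\ref{c:main} does not cover the unrestricted art gallery problem.

\subsection{Covering a region by copies of a polygon}
Let $X\subseteq\RR^2$ be a bounded semi-algebraic set. Let $K$ be a rational polygon with $v$ vertices, possibly non-convex and with holes, whose interior angles are at least $\vartheta\in(0,1]$.

\begin{corollary}
All of $X$ can be covered by $O(\frac{z^*}\vartheta\log v\,\log\frac{2z^*}\vartheta)$ translates of $K$ in expected time $\poly(N,z^*,\frac1\vartheta)$. The same holds when rotations are allowed, with $z^*$ the fractional optimum of that problem.
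\end{corollary}
\begin{proof}
Any $k$ copies of $K$ cut the plane into $O(k^2v^2)$ cells, so $d=O(\log v)$. Scale so that $K\subseteq B(0,1)$. There is $\rho=2^{-\poly(N)}$ such that, in each disk of radius $r\le\rho$ centered in $K$, the polygon coincides with the plane, a half-plane, or the wedge at one of its vertices. Its density in such a disk is therefore $\Omega(\vartheta)$. For translates the ranges are the sets $x-K$, and they are $(\Omega(\vartheta),\poly(N))$-fat by Lemma~\ref{l:fat}.

Every rotation has the form $\pm O_\tau$, where $\tau\in[-1,1]$ and $O_\tau$ is the rotation by $2\arctan\tau$, whose entries are rational functions of $\tau$. For each sign, the range of $x$ has a part $\{(\tau,q):x-q\in\pm O_\tau K\}\subseteq\RR^3$, and we place the two parts side by side. Let $(\tau,q)$ lie in one of them, and let $r\le\rho$. Each slice at $\tau'\in[-1,1]$ with $|\tau'-\tau|\le r/8$ has a point within $r/4$ of $q$. It therefore has area $\Omega(\vartheta r^2)$ within distance $3r/4$ of $q$. So the density in $B((\tau,q),r)$ is $\Omega(\vartheta)$, and Lemma~\ref{l:fat} applies again. In both cases, rescale to the unit cube and use Corollary~\ref{c:main}.
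\end{proof}

\end{document}
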